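\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}

\begin{document}

\title[A short proof of sequential soliton resolution]{A short proof of sequential soliton resolution for equivariant wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05, 35L71}
\keywords{equivariant wave maps, soliton resolution, Palais--Smale sequence, radiation field}

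\begin{abstract}
We give a short, self-contained proof of C\^ote's theorem: along a sequence of times, a finite energy corotational wave map splits into decoupled harmonic maps and a radiation term, with an error that vanishes in the energy space. A single Lyapunov functional produces times at which the interior part of the solution is a Palais--Smale sequence. What remains is an ODE argument and integration along characteristics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

Consider a surface of revolution with metric $d\rho^2+g(\rho)^2d\theta^2$, where $g\in\mathcal C^3(\R)$; the sphere corresponds to $g=\sin$. A corotational map $(t,r,\omega)\mapsto(\psi(t,r),\omega)$ from $\R^{1+2}$ to this surface is a wave map when
\begin{equation}\label{wm}\tag{WM}
\partial_{tt}\psi-\partial_{rr}\psi-\frac1r\partial_r\psi+\frac{f(\psi)}{r^2}=0,\qquad f=gg'.
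\end{equation}
For a pair $\vec\phi=(\phi_0,\phi_1)$, set
\begin{align*}
E(\vec\phi;r_1,r_2)&=\int_{r_1}^{r_2}\Big(\phi_1^2+(\partial_r\phi_0)^2+\frac{g(\phi_0)^2}{r^2}\Big)rdr,\\
\|\vec\phi\|_{H\times L^2([r_1,r_2])}^2&=\int_{r_1}^{r_2}\Big(\phi_1^2+(\partial_r\phi_0)^2+\frac{\phi_0^2}{r^2}\Big)rdr.
\end{align*}
The interval is dropped when it is $(0,\infty)$, and $\cH\times L^2$ is the set of pairs of finite energy. Unless another measure is displayed, $L^2$ and $\langle\cdot,\cdot\rangle$ refer to $rdr$. Put $\cV=g^{-1}(0)$ and $G(\rho)=\int_0^\rho|g|$. Our hypotheses are:
\begin{enumerate}
\item[(A1)] $G(\pm\infty)=\pm\infty$;
\item[(A2)] $\cV$ is discrete;
\item[(A3$^*$)] $g'(\ell)\ne0$ for every $\ell\in\cV$.
\end{enumerate}
The last one is weaker than the hypothesis (A3) of \cite{Cot15}, which is $g'(\cV)\subset\{-1,1\}$.

By a \emph{finite energy wave map} on $[0,T^+)$ we mean a pair $\vec\psi=(\psi,\partial_t\psi)$ of finite and constant energy, which solves \eqref{wm} in the sense of distributions on $\{r>0\}$, and such that $t\mapsto\vec\psi(t)-\vec\psi(0)$ is continuous with values in $H\times L^2$. The maximal solutions considered in \cite{Cot15}, which come from the Cauchy theory of Shatah and Tahvildar-Zadeh \cite{STZ94}, are of this kind. We use no other property of them. The limits of $\psi(t,r)$ as $r\to0$ and $r\to\infty$ lie in $\cV$ and are independent of $t$; they are written $\psi(0)$ and $\psi(\infty)$.

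A \emph{harmonic map} is a stationary solution $Q\in\cH$ of \eqref{wm}. Linearizing at $\ell\in\cV$ gives
\begin{equation}\label{lw}\tag{LW$_\ell$}
\partial_{tt}\phi-\partial_{rr}\phi-\frac1r\partial_r\phi+\frac{g'(\ell)^2}{r^2}\phi=0.
\end{equation}

Struwe \cite{Str03} showed that a harmonic map concentrates whenever a solution blows up, and such solutions were built in \cite{KST08,RS10,RR12}. C\^ote, Kenig, Lawrie and Schlag \cite{CKLS15a,CKLS15b} obtained the resolution with one bubble, under a bound on the energy. C\^ote \cite{Cot15} removed this bound and proved the following theorem under (A1)-(A2)-(A3).

\begin{thm}\label{th:main}
Assume (A1)-(A2)-(A3$^*$), and let $\vec\psi$ be a finite energy wave map on $[0,T^+)$. There are times $t_n\uparrow T^+$, a point $\ell\in\cV$, an integer $J\ge0$, scales $\lambda_{J,n}\ll\dots\ll\lambda_{1,n}$ and nonconstant harmonic maps $Q_1,\dots,Q_J$ with
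\[
Q_1(\infty)=\ell,\qquad Q_{j+1}(\infty)=Q_j(0)\quad(1\le j<J),\qquad Q_J(0)=\psi(0)
\]
(for $J=0$, read $\ell=\psi(0)$), such that
\begin{equation}\label{eq:dec}
\vec\psi(t_n)=\sum_{j=1}^J\big(Q_j(\cdot/\lambda_{j,n})-Q_j(\infty),0\big)+\vec\psi^*(t_n)+\vec b_n,\qquad\|\vec b_n\|_{H\times L^2}\to0.
\end{equation}
The term $\vec\psi^*$ is as follows.
\begin{enumerate}
\item If $T^+=\infty$, then $\ell=\psi(\infty)$, $\lambda_{1,n}\ll t_n$, and $\vec\psi^*(t)=(\ell,0)+\vec\phi_L(t)$, where $\vec\phi_L\in\mathcal C(\R,H\times L^2)$ solves \eqref{lw}.
\item If $T^+<\infty$, then $\lambda_{1,n}\ll T^+-t_n$, and $\vec\psi^*(t)=\vec\phi$ is a fixed element of $\cH\times L^2$, with $\ell=\phi_0(0)=\lim_{t\uparrow T^+}\psi(t,T^+-t)$.
\end{enumerate}
\end{thm}

\begin{nb}
Hypothesis (A3$^*$) allows any equivariance class ($g=k\sin$) and the radial Yang--Mills equation. The cases $k=2$ and Yang--Mills are due to Jia and Kenig \cite{JK17}; see \cite{JL25} for general $k$.
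\end{nb}

\begin{nb}
For the sphere, the resolution is now known to hold continuously in time, by Duyckaerts, Kenig, Martel and Merle \cite{DKMM22} for $k=1$ and by Jendrej and Lawrie \cite{JL25} for all $k$. We do not reprove this stronger statement.
\end{nb}

\subsection{Outline of the proof}

The proof in \cite{Cot15} selects times with a covering lemma and extracts the bubbles by space-time compactness, with an error that is at first small only in $L^\infty$. Profile decompositions and the exterior energy estimate of \cite{CKS14} then make the error small in energy. The linear term comes from a separate scattering theorem, proved by concentration-compactness and rigidity.

Jia and Kenig \cite{JK17} replaced the exterior energy estimate with a second virial identity. Their argument, revisited in \cite{JL25}, is the simplest earlier one we know of. It still needs a real-variable lemma to select the times, the identification of the bubbles as limits of rescaled solutions, and a separate treatment of the error; and the radiation is still obtained from nonlinear scattering theory.

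\medskip

Here we show directly that the solution is close to being a critical point of the energy. Let $\varphi$ be the solution cut off inside the light cone. In the variable $x=\log r$, let
\[
v=(4-\partial_x^2)^{-1}\big(\partial_x^2\varphi-f(\varphi)\big).
\]
Up to a constant factor, this is the gradient of the static energy for a scalar product on $H$. The kernel of $(4-\partial_x^2)^{-1}$ decays fast enough to give $\|\partial_tv\|_{L^2}\le C\|\partial_t\varphi\|_{L^2}$. As a result, for a large constant $\kappa$,
\[
\frac d{dt}\big\langle\partial_t\varphi,\;v-\kappa\,r\partial_r\varphi\big\rangle\ge\|v\|_H^2+\|\partial_t\varphi\|_{L^2}^2-o(1).
\]
The quantity being differentiated is $o(t)$, where in the blow up case $t$ is the time left before blow up. So both norms tend to $0$ along a sequence of times. This is Section \ref{s:lyap}, and it is the step we believe to be new.

The pairing of the velocity with the gradient of the energy is borrowed from the work of Haraux and Jendoubi \cite{HJ99} on damped wave equations. There the damping controls the kinetic energy. Here the classical virial identity \cite{STZ92,Str03} does so.

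The bubbles are then extracted at fixed time, and directly in the energy norm, in Section \ref{s:static}. The statement is a one-dimensional case of global compactness for Palais--Smale sequences \cite{Str84}; see \cite{JL23} for a relative used in the heat flow.

Sections \ref{s:prelim} and \ref{s:ext} deal with the region $r\ge\lambda t$. The vanishing of the self-similar energy, and its proof on characteristic rectangles, come from \cite{CTZ93,STZ92,CKLS15b}. We include a condensed version that covers global and blow up solutions together. We obtain the linear term from Friedlander's radiation field \cite{Fri80}, by integrating along outgoing rays, as Li, Shen and Wei \cite{LSW21} do for defocusing equations. Section \ref{s:end} assembles the pieces.

No Strichartz estimate, profile decomposition, exterior energy estimate or small data theory is needed. None of the results just cited is used without proof.

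\section{Preliminaries}\label{s:prelim}

Fix a finite energy wave map $\vec\psi$, and write $E$ for its energy and $E(t;r_1,r_2)$ for $E(\vec\psi(t);r_1,r_2)$. If $T^+<\infty$, we replace $\psi(t)$ with $\psi(T^+-t)$. Thus we study the limit $t\to T_*$ in one of two settings:
\begin{itemize}
\item the \emph{global case}: $t\in I=[0,\infty)$ and $T_*=\infty$;
\item the \emph{blow up case}: $t\in I=(0,T^+]$ and $T_*=0$.
\end{itemize}
Constants may depend on $g$, $E$ and $\psi(\infty)$.

By (A1)-(A2), $G$ is a homeomorphism of $\R$. For $\phi\in\cH$,
\begin{equation}\label{eq:G}
|G(\phi(r_2))-G(\phi(r_1))|\le\int_{r_1}^{r_2}|g(\phi)\partial_r\phi|\,dr\le\frac12E((\phi,0);r_1,r_2).
\end{equation}
Hence $\phi$ has limits at $0$ and $\infty$, which must lie in $\cV$, and $\|\phi\|_{L^\infty}$ is bounded in terms of $\phi(\infty)$ and the energy. In particular $\psi$ is bounded. By (A3$^*$), for $\rho$ close to a point $m\in\cV$,
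\begin{equation}\label{eq:coer}
g(\rho)^2\simeq(\rho-m)f(\rho)\simeq(\rho-m)^2.
\end{equation}
So $E(\vec\phi;r_1,r_2)\simeq\|\vec\phi-(m,0)\|^2_{H\times L^2([r_1,r_2])}$ whenever $\phi_0$ stays close to $m$ on $[r_1,r_2]$. Finally, in the variable $x=\log r$ the space $H$ is $H^1(\R,dx)$. Its norm on a half-line therefore controls the supremum there.

\subsection{The self-similar region}

Let $\xi=t-r$ and $\eta=t+r$, so that $2\partial_\xi=\partial_t-\partial_r$ and $2\partial_\eta=\partial_t+\partial_r$. Define
\[
p=\sqrt r\,(\partial_t\psi+\partial_r\psi),\qquad q=\sqrt r\,(\partial_t\psi-\partial_r\psi),\qquad w=\frac{g(\psi)}{\sqrt r},
\]
and the vectors $A=(p,w)$, $B=(q,w)$. The energy density with respect to $dr$ is $\frac12(|A|^2+|B|^2)$. With $g'=g'(\psi)$, equation \eqref{wm} gives
\begin{equation}\label{eq:null}
2\partial_\xi A=\frac1r\Big(-\frac q2-g'w,\ g'q+\frac w2\Big),\qquad
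2\partial_\eta B=\frac1r\Big(\frac p2-g'w,\ g'p-\frac w2\Big).
\end{equation}
The right-hand sides are in $L^2_\loc$. Therefore $A$ has $L^2_\loc$ traces on the lines $\{\xi=\mathrm{const}\}$, depending continuously on $\xi$, and $\partial_\xi|A|^2=2A\cdot\partial_\xi A$ by mollification. The same holds for $B$ and $\eta$. We obtain
\begin{equation}\label{eq:transport}
|\partial_\xi A|\le\frac Cr|B|,\qquad|\partial_\eta B|\le\frac Cr|A|,\qquad\partial_\xi|A|^2+\partial_\eta|B|^2=0.
\end{equation}

Let $\cE(\xi,\eta)=E(t;r,\infty)$, a continuous function with values in $[0,E]$. The last identity reads $\partial_t(|A|^2+|B|^2)=\partial_r(|A|^2-|B|^2)$. Integrating it over $(r,\infty)$ yields
\begin{equation}\label{eq:flux}
2\partial_\xi\cE=|B|^2,\qquad2\partial_\eta\cE=-|A|^2.
\end{equation}
So $\cE$ is nondecreasing in $\xi$ and nonincreasing in $\eta$, and $\int|A|^2d\eta\le2E$ on every line $\{\xi=\mathrm{const}\}$.

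\begin{lem}\label{lem:rect}
Let $[\xi_0,\xi_1]\times[\eta_0,\eta_1]$ be contained in $\{t\in I,\ r>0\}$, and set $\mu=\cE-\cE(\xi_0,\eta_1)$. Then
\[
\mu(\xi_1,\eta_0)\le2\exp\Big(C\,\frac{\xi_1-\xi_0}{\eta_0-\xi_1}\Big)\big(\mu(\xi_0,\eta_0)+\mu(\xi_1,\eta_1)\big).
\]
\end{lem}

\begin{proof}
On the rectangle, $\mu\ge0$ and $2r\ge\eta-\xi_1$. By \eqref{eq:transport} and the Cauchy--Schwarz inequality, for almost every $\xi$,
\[
|B(\xi,\eta_0)|^2\le2|B(\xi,\eta_1)|^2+\frac C{\eta_0-\xi_1}\int_{\eta_0}^{\eta_1}|A(\xi,\eta)|^2d\eta.
\]
By \eqref{eq:flux}, the integral is at most $2\mu(\xi,\eta_0)$, and
\[
\partial_\xi\mu(\xi,\eta_0)\le2\partial_\xi\mu(\xi,\eta_1)+\frac C{\eta_0-\xi_1}\,\mu(\xi,\eta_0).
\]
Gronwall's lemma concludes.
\end{proof}

\begin{prop}\label{prop:ss}
Let $\lambda\in(0,1)$. Then
\begin{align*}
\lim_{R\to\infty}\limsup_{t\to\infty}E(t;\lambda t,t-R)&=0\quad\text{in the global case},\\
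\lim_{\e\to0}\limsup_{t\to0}E(t;\lambda t,\e)&=0\quad\text{in the blow up case}.
\end{align*}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:rect} with $\xi_1=(1-\lambda)t$, $\eta_0=(1+\lambda)t$ and $\xi_0\ge0$. The exponential is bounded in terms of $\lambda$, so
\begin{multline}\label{eq:rect}
E(t;\lambda t,\infty)-\cE(\xi_0,\eta_1)\\
\le C_\lambda\big(\cE(\xi_0,(1+\lambda)t)+\cE((1-\lambda)t,\eta_1)-2\cE(\xi_0,\eta_1)\big).
\end{multline}

In the global case, the monotone limits $\cE_\infty(\xi)=\lim_{\eta\to\infty}\cE(\xi,\eta)$ and $\cE^*=\lim_{\xi\to\infty}\cE_\infty(\xi)$ exist. Take $\xi_0=R$ and let $\eta_1\to\infty$. Since $E(t;t-R,\infty)\ge\cE_\infty(R)$, we get
\[
\limsup_{t\to\infty}E(t;\lambda t,t-R)\le C_\lambda\big(\cE^*-\cE_\infty(R)\big),
\]
which tends to $0$ as $R\to\infty$.

In the blow up case, let $\cE^*=\lim_{\eta\downarrow0}\cE(0,\eta)$, and take $\xi_0=0$ and $\eta_1=\tau\in(0,T^+)$. If $t+\e\le\tau$, then $E(t;\e,\infty)=\cE(t-\e,t+\e)\ge\cE(-\e,\tau)$. Hence, for $\e<\tau$,
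\[
\limsup_{t\to0}E(t;\lambda t,\e)\le\cE(0,\tau)-\cE(-\e,\tau)+C_\lambda\big(\cE^*-\cE(0,\tau)\big).
\]
Let $\e\to0$, then $\tau\to0$.
\end{proof}

\subsection{Linear waves with a given radiation field}

Fix $\ell\in\cV$, let $k=|g'(\ell)|$, and set
\[
\Theta\vec\phi=\sqrt r\,\Big(\phi_1+\partial_r\phi_0,\ \phi_1-\partial_r\phi_0,\ \sqrt2\,k\,\frac{\phi_0}r\Big).
\]
On any interval, $\|\Theta\vec\phi\|_{L^2(dr)}$ is equivalent to the $H\times L^2$ norm of $\vec\phi$. On $(0,\infty)$, its square is twice the conserved energy of \eqref{lw}, so the linear flow is a group of isometries for this norm.

\begin{lem}\label{lem:lin}
For every $F\in L^2(\R)$, there is a solution $\vec\phi_L\in\mathcal C(\R,H\times L^2)$ of \eqref{lw} such that
\[
\big\|\Theta\vec\phi_L(t)-(0,F(t-r),0)\big\|_{L^2((0,\infty),dr)}\to0\quad\text{as }t\to\infty.
\]
\end{lem}

\begin{proof}
The admissible $F$ form a vector space, and $\|\Theta\vec\phi_L(0)\|_{L^2(dr)}=\|F\|_{L^2(\R)}$ for each of them. This space is therefore closed. So it suffices to treat $F=2\sigma'$ with $\sigma\in\mathcal C_c^\infty(\R)$, since such functions are dense.

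For large $t$, the function $\phi=r^{-1/2}\sigma(t-r)$ has the required asymptotics. It solves \eqref{lw} with source term $(k^2-\frac14)r^{-5/2}\sigma(t-r)$, whose $L^2$ norm is $O(t^{-2})$. Duhamel's formula, integrated from $t=\infty$, gives an exact solution with $\|\vec\phi_L(t)-\vec\phi(t)\|_{H\times L^2}=O(t^{-1})$.
\end{proof}

\section{Bubble decomposition for a Palais--Smale sequence}\label{s:static}

For $\phi\in\cH$, viewed as a function of $x=\log r$, both $\partial_x\phi$ and $f(\phi)$ belong to $L^2(dx)$. We can therefore define $v[\phi]\in H$ by
\begin{equation}\label{eq:v}
(4-\partial_x^2)\,v[\phi]=\partial_x^2\phi-f(\phi).
\end{equation}
It vanishes exactly when $\phi$ is a harmonic map.

\begin{prop}\label{prop:PS}
Let $\phi_n\in\cH$ have bounded energy, with $\phi_n(\infty)=\ell$ and $\phi_n(0)=\ell'$ independent of $n$. Suppose that $\|v[\phi_n]\|_H\to0$. Then, along a subsequence, there are $J\ge0$, scales $\lambda_{J,n}\ll\dots\ll\lambda_{1,n}$ and harmonic maps $Q_1,\dots,Q_J$ such that
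\[
\Big\|\phi_n-\ell-\sum_{j=1}^J\big(Q_j(\cdot/\lambda_{j,n})-Q_j(\infty)\big)\Big\|_H\to0
\quad\text{and}\quad\phi_n(\lambda_{j,n})\to Q_j(1)\notin\cV.
\]
Moreover $Q_1(\infty)=\ell$, $Q_{j+1}(\infty)=Q_j(0)$ and $Q_J(0)=\ell'$. If $J=0$, then $\ell=\ell'$.
\end{prop}

\begin{proof}
Throughout the proof the variable is $x\in\R$ and the measure is $dx$.

\emph{Step 1: Reduction to an ODE.} Let $z_n=\phi_n+v[\phi_n]$. Since $z_n-\phi_n\to0$ in $H^1(\R)$, it is enough to decompose $z_n$. These functions have bounded energy, satisfy $|z_n|\le K$ for some $K$, and have the same limits at $\pm\infty$ as $\phi_n$. By \eqref{eq:v},
\begin{equation}\label{eq:ode}
z_n''=f(z_n)+e_n,\qquad e_n:=4v[\phi_n]+f(\phi_n)-f(z_n)\to0\quad\text{in }L^2\cap L^\infty.
\end{equation}
In particular $z_n$ is bounded in $\mathcal C^2(\R)$. By Ascoli's theorem and Fatou's lemma, any sequence of translates of the $z_n$ has a subsequence converging in $\mathcal C^1_\loc$ to a harmonic map.

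\emph{Step 2: The bubbles.} Choose $\delta\in(0,1)$ so that the intervals $[m-\delta,m+\delta]$, for $m\in\cV\cap[-K-1,K+1]$, are disjoint, and so that \eqref{eq:coer} holds on each of them. Let
\[
\Omega_n=\{x:\dist(z_n(x),\cV)\ge\delta\}.
\]
If $x_n\in\Omega_n$ and $z_n(\cdot+x_n)\to Q$, then $Q$ takes a value at distance at least $\delta$ from $\cV$, and has its limits in $\cV$. By \eqref{eq:G}, its energy is at least $c_0:=\min_{|\rho|\le K}(G(\rho+\delta)-G(\rho))>0$.

Passing to subsequences, pick sequences $x_{1,n},x_{2,n},\ldots\in\Omega_n$ one after the other, for as long as possible, such that $|x_{i,n}-x_{j,n}|\to\infty$ for $i\ne j$ and $z_n(\cdot+x_{j,n})\to Q_j$ in $\mathcal C^1_\loc$. Each one accounts for an energy $c_0$, so the process stops after a finite number $J\ge0$ of steps. There is then $R_0$ such that, for large $n$,
\[
\Omega_n\subset\bigcup_{j=1}^J[x_{j,n}-R_0,x_{j,n}+R_0].
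\]
Extracting and relabelling, we arrange that $x_{1,n}>\dots>x_{J,n}$. Set $\lambda_{j,n}=e^{x_{j,n}}$.

\emph{Step 3: The necks.} Let $R>R_0$. For large $n$, the complement of the intervals $[x_{j,n}-R,x_{j,n}+R]$ consists of $J+1$ intervals $N_{0,n},\dots,N_{J,n}$, numbered from right to left. They do not meet $\Omega_n$. So on $N_{j,n}$ the function $z_n$ stays within $\delta$ of a single point $m_j\in\cV$, which after extraction depends on neither $n$ nor $R$. Passing to the limit, we find
\[
m_0=\ell,\qquad m_J=\ell',\qquad Q_j(+\infty)=m_{j-1},\qquad Q_j(-\infty)=m_j.
\]
By \eqref{eq:coer}, $z_n-m_j\in H^1(N_{j,n})$. Multiply \eqref{eq:ode} by $z_n-m_j$ and integrate over $N_{j,n}$. Using \eqref{eq:coer} again and the bound on $z_n'$, we get
\[
\|z_n-m_j\|_{H^1(N_{j,n})}^2\le C\|e_n\|_{L^2}^2+C\sum_{x\in\partial N_{j,n}}|z_n(x)-m_j|,
\]
where only finite endpoints contribute. As $n\to\infty$, the terms of the sum tend to $|Q_j(-R)-m_j|$ and $|Q_{j+1}(R)-m_j|$. Hence
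\begin{equation}\label{eq:neck}
\lim_{R\to\infty}\limsup_{n\to\infty}\|z_n-m_j\|_{H^1(N_{j,n})}=0.
\end{equation}

Now let $S_n=\ell+\sum_i\big(Q_i(\cdot-x_{i,n})-m_{i-1}\big)$. For each $j\in\{0,\dots,J\}$,
\[
S_n-m_j=\sum_{i\le j}\big(Q_i(\cdot-x_{i,n})-Q_i(-\infty)\big)+\sum_{i>j}\big(Q_i(\cdot-x_{i,n})-Q_i(+\infty)\big),
\]
and $Q_i-Q_i(\pm\infty)\in H^1(\R_\pm)$ by \eqref{eq:coer}. Two facts follow. First, \eqref{eq:neck} also holds with $S_n$ in place of $z_n$. Second, for $j\ge1$, $S_n(\cdot+x_{j,n})\to Q_j$ in $H^1([-R,R])$, as does $z_n(\cdot+x_{j,n})$. Letting $n\to\infty$ and then $R\to\infty$, we conclude that $z_n-S_n\to0$ in $H^1(\R)$.
\end{proof}

\section{Outside the light cone}\label{s:ext}

In both cases, we construct $\ell\in\cV$ and $\vec\psi^*$ such that, for every $\lambda\in(0,1)$,
\begin{equation}\label{eq:ext}
\|\vec\psi(t)-\vec\psi^*(t)\|_{H\times L^2(r\ge\lambda t)}+\|\vec\psi^*(t)-(\ell,0)\|_{H\times L^2(r\le t/2)}\to0\quad\text{as }t\to T_*.
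\end{equation}

\begin{prop}[Linear term]\label{prop:global}
In the global case, let $\ell=\psi(\infty)$. There is a solution $\vec\phi_L\in\mathcal C(\R,H\times L^2)$ of \eqref{lw} such that \eqref{eq:ext} holds with $\vec\psi^*=(\ell,0)+\vec\phi_L$.
\end{prop}

\begin{proof}
Integrate the bound \eqref{eq:transport} on $\partial_\eta B$ along an outgoing ray, and use $\int|A|^2d\eta\le2E$. For $t'>t$ and almost every $\xi<t$, this gives
\[
|q(t',t'-\xi)-q(t,t-\xi)|\le C(t-\xi)^{-1/2},
\]
where $q$ is written in the variables $(t,r)$. So $q(t,t-\cdot)$ converges in $L^2_\loc(\R)$ to a function $F$, and $\|F\|^2_{L^2(\R)}\le2E$.

Fix $R>0$, and let $\Sigma_t=[t-R,t+R]$. Since $g(\psi)$ is bounded, $\int_{\Sigma_t}w^2dr\to0$. Thus $\int_{\Sigma_t}|B|^2dr$ has a limit. The energy
\[
E(t;t-R,t+R)=\cE(R,2t-R)-\cE(-R,2t+R)
\]
also has a limit, by monotonicity. Therefore so does $\int_{\Sigma_t}|A|^2dr$. This last limit is $0$, because Fubini's theorem and \eqref{eq:flux} give
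\[
\int_{R+1}^\infty\int_{\Sigma_t}|A|^2drdt\le2RE.
\]

Outside $\Sigma_t$, we have $E(t;t+R,\infty)\le E(0;R,\infty)$ by monotonicity, and $E(t;\lambda t,t-R)$ is controlled by Proposition \ref{prop:ss}. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:rad}
\int_{\lambda t}^\infty\big(p^2+w^2+(q-F(t-r))^2\big)dr\to0\quad\text{as }t\to\infty.
\end{equation}

For $r\ge\lambda t$, the first inequality in \eqref{eq:G} gives
\[
|G(\psi(t,r))-G(\ell)|^2\le E\int_{\lambda t}^\infty w^2dr.
\]
So $\psi\to\ell$ uniformly on this region, and by \eqref{eq:coer} we may replace $w$ with $(\psi-\ell)/\sqrt r$ in \eqref{eq:rad}. In other words,
\[
\big\|\Theta(\vec\psi(t)-(\ell,0))-(0,F(t-r),0)\big\|_{L^2(r\ge\lambda t,\,dr)}\to0.
\]
Let $\vec\phi_L$ be given by Lemma \ref{lem:lin}. The first term in \eqref{eq:ext} then tends to $0$. So does the second, since $\int_{t/2}^\infty F^2\to0$.
\end{proof}

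\begin{prop}[Regular part]\label{prop:blow}
In the blow up case, there is $\vec\phi\in\cH\times L^2$ such that \eqref{eq:ext} holds with $\vec\psi^*=\vec\phi$ and $\ell=\phi_0(0)$. Moreover $\psi(t,t)\to\ell$ as $t\to0$.
\end{prop}

\begin{proof}
Let $\e>0$. By \eqref{eq:transport} and the energy bound, the functions
\[
p(t,r-t),\qquad q(t,r+t),\qquad\psi(t,r)/\sqrt r
\]
have time derivatives bounded by $C/\e$ in $L^2(r\ge\e,dr)$, for $t<\e/2$. Translations act continuously on $L^2$, and $\e$ is arbitrary. Hence there is a pair $\vec\phi$ such that, as $t\to0$,
\[
\|\vec\psi(t)-\vec\phi\|_{H\times L^2(r\ge\e)}\to0\quad\text{for every }\e>0.
\]
Its energy is at most $E$. So $\ell:=\phi_0(0)$ belongs to $\cV$, and by \eqref{eq:coer}, $\|\vec\phi-(\ell,0)\|_{H\times L^2(r\le\e)}\to0$ as $\e\to0$.

For $\lambda t\le r\le\e$, \eqref{eq:G} gives
\[
|G(\psi(t,r))-G(\ell)|\le\tfrac12E(t;\lambda t,\e)+|G(\psi(t,\e))-G(\ell)|.
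\]
By Proposition \ref{prop:ss}, the right-hand side tends to $0$ as $t\to0$ and then $\e\to0$. In particular $\psi(t,t)\to\ell$. By \eqref{eq:coer} and Proposition \ref{prop:ss} again, $\|\vec\psi(t)-(\ell,0)\|_{H\times L^2([\lambda t,\e])}$ tends to $0$ in the same double limit. Splitting the region $r\ge\lambda t$ at $r=\e$ yields \eqref{eq:ext}.
\end{proof}

\section{A Lyapunov functional inside the light cone}\label{s:lyap}

The two cases are now treated together, and all limits are taken as $t\to T_*$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Define
\[
\varphi(t,r)=\ell+\chi(r/t)\,(\psi(t,r)-\ell),\qquad\vec\varphi=(\varphi,\partial_t\varphi).
\]
By \eqref{eq:ext}, $\|\vec\psi(t)-(\ell,0)\|_{H\times L^2([\lambda t,t/2])}\to0$ for every $\lambda\in(0,\frac12)$. Thus $\varphi$ is bounded, $\vec\varphi$ has bounded energy, and
\begin{equation}\label{eq:tail}
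\|\vec\varphi(t)-(\ell,0)\|_{H\times L^2(r\ge\lambda t)}\to0\quad\text{for every }\lambda>0.
\end{equation}
Considering $r\le t/4$ and $r\ge t/4$ separately, we deduce from \eqref{eq:ext} and \eqref{eq:tail} that
\begin{equation}\label{eq:split}
\big\|\vec\psi(t)-\vec\psi^*(t)-\vec\varphi(t)+(\ell,0)\big\|_{H\times L^2}\to0.
\end{equation}
Finally, $\varphi$ is an approximate wave map:
\begin{equation}\label{eq:approx}
\partial_{tt}\varphi=\frac{\partial_x^2\varphi-f(\varphi)}{r^2}+h,\qquad\|h(t)\|_{L^2}=o(1/t).
\end{equation}
Indeed, $h$ is supported in $[t/4,t/2]$, and since $f(\ell)=0$ it satisfies
\[
|h|\le\frac Ct\Big(|\partial_t\psi|+|\partial_r\psi|+\frac{|\psi-\ell|}r\Big).
\]

\begin{prop}\label{prop:lyap}
Let $v(t)=v[\varphi(t)]$ be defined by \eqref{eq:v}. Then
\[
\frac1\tau\int_\tau^{2\tau}\big(\|v(t)\|_H^2+\|\partial_t\varphi(t)\|_{L^2}^2\big)dt\to0\quad\text{as }\tau\to T_*.
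\]
\end{prop}

\begin{proof}
\emph{Step 1: Bounds on $v$.} The kernel of $(4-\partial_x^2)^{-1}$ is $\Gamma(x)=\frac14e^{-2|x|}$. With $*$ denoting convolution in $x$,
\begin{equation}\label{eq:conv}
v=\Gamma'*\partial_x\varphi-\Gamma*f(\varphi)=\Gamma*\big(4(\varphi-\ell)-f(\varphi)\big)-(\varphi-\ell).
\end{equation}
Recall that $L^2=L^2(e^{2x}dx)$. The functions $e^x\Gamma$ and $e^x\Gamma'$ are integrable, so by Young's inequality, convolution with $\Gamma$ or $\Gamma'$ is bounded on $L^2$.

Since $\varphi=\ell$ for $r\ge t/2$, we have for every $\lambda\in(0,\frac12)$
\[
\|r\partial_r\varphi\|_{L^2}^2+\|f(\varphi)\|_{L^2}^2\le C\lambda^2t^2+Ct^2E(\vec\varphi(t);\lambda t,t/2).
\]
Together with \eqref{eq:tail} and the first formula in \eqref{eq:conv}, this gives
\begin{equation}\label{eq:small}
\|r\partial_r\varphi(t)\|_{L^2}+\|v(t)\|_{L^2}=o(t).
\end{equation}
The second formula in \eqref{eq:conv} shows that $v$ is $\mathcal C^1$ in time with values in $L^2$, and
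\begin{equation}\label{eq:vt}
\partial_tv=\Gamma*\big((4-f'(\varphi))\partial_t\varphi\big)-\partial_t\varphi,\qquad\|\partial_tv\|_{L^2}\le C_0\|\partial_t\varphi\|_{L^2}.
\end{equation}

\emph{Step 2: Two identities.} By \eqref{eq:approx} and \eqref{eq:v}, for $\zeta\in\mathcal C_c^\infty(0,\infty)$,
\[
\frac d{dt}\langle\partial_t\varphi,\zeta\rangle=\int(\partial_xv\,\partial_x\zeta+4v\zeta)\,dx+\langle h,\zeta\rangle.
\]
The functions $t\mapsto v(t)\in H$ and $t\mapsto h(t)\in L^2$ are continuous, so this extends by density to all $\zeta\in H\cap L^2$. Now write the increment of $\langle\partial_t\varphi,v\rangle$ between $t$ and $t+s$ as
\[
\langle\partial_t\varphi(t+s)-\partial_t\varphi(t),v(t)\rangle+\langle\partial_t\varphi(t+s),v(t+s)-v(t)\rangle.
\]
Dividing by $s$ and letting $s\to0$, we obtain
\begin{equation}\label{eq:id1}
\frac d{dt}\langle\partial_t\varphi,v\rangle=\int\big((\partial_xv)^2+4v^2\big)dx+\langle\partial_t\varphi,\partial_tv\rangle+\langle h,v\rangle.
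\end{equation}

The second identity is the virial identity
\begin{equation}\label{eq:id2}
\frac d{dt}\langle\partial_t\varphi,r\partial_r\varphi\rangle=-\|\partial_t\varphi\|_{L^2}^2+\langle h,r\partial_r\varphi\rangle.
\end{equation}
To check it at our level of regularity, define $p,q,w$ from $\varphi$. The first components of \eqref{eq:null} then hold with an extra term $\sqrt r\,h$. Multiply them by $rp/2$ and $-rq/2$ respectively, and add:
\[
\partial_t(r^2\partial_t\varphi\,\partial_r\varphi)=\tfrac12\partial_rX-r(\partial_t\varphi)^2+r^2h\,\partial_r\varphi,
\]
where $X=r^2(\partial_t\varphi)^2+r^2(\partial_r\varphi)^2-g(\varphi)^2$. Integrate against $1-\chi(r/\e)$. The contribution of $\partial_rX$ is at most $CE(\vec\varphi(t);0,\e)$, which is bounded and tends to $0$ with $\e$ for each $t$. This proves \eqref{eq:id2}.

\emph{Step 3: Conclusion.} Set
\[
Z=v-(C_0+1)\,r\partial_r\varphi,\qquad\cM(t)=\langle\partial_t\varphi,Z\rangle.
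\]
By \eqref{eq:small} and \eqref{eq:approx}, $\cM(t)=o(t)$ and $\langle h,Z\rangle=o(1)$. By \eqref{eq:vt}, \eqref{eq:id1} and \eqref{eq:id2},
\[
\cM'(t)\ge\|v\|_H^2+\|\partial_t\varphi\|_{L^2}^2+\langle h,Z\rangle.
\]
Integrating over $[\tau,2\tau]$ gives the result.
\end{proof}

\section{Proof of the Main Theorem}\label{s:end}

Let $\ell$ and $\vec\psi^*$ be given by Proposition \ref{prop:global} in the global case, and by Proposition \ref{prop:blow} in the blow up case. Proposition \ref{prop:lyap} provides a monotone sequence $t_n\to T_*$ such that
\[
\|v[\varphi(t_n)]\|_H+\|\partial_t\varphi(t_n)\|_{L^2}\to0.
\]
The functions $\varphi(t_n)$ have bounded energy, and their limits at $r=0$ and $r=\infty$ are $\psi(0)$ and $\ell$. So Proposition \ref{prop:PS} applies. Along a subsequence, it gives scales $\lambda_{J,n}\ll\dots\ll\lambda_{1,n}$ and nonconstant harmonic maps $Q_j$, with the endpoint relations of Theorem \ref{th:main}, such that
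\[
\Big\|\vec\varphi(t_n)-(\ell,0)-\sum_{j=1}^J\big(Q_j(\cdot/\lambda_{j,n})-Q_j(\infty),0\big)\Big\|_{H\times L^2}\to0.
\]
Combined with \eqref{eq:split}, this is \eqref{eq:dec}.

Suppose that $J\ge1$ and that $\lambda_{1,n}\ge\lambda t_n$ along a subsequence, for some $\lambda>0$. Then \eqref{eq:tail} gives $\varphi(t_n,\lambda_{1,n})\to\ell$, which contradicts $\varphi(t_n,\lambda_{1,n})\to Q_1(1)\notin\cV$. Hence $\lambda_{1,n}\ll t_n$.

This proves the theorem in the global case. In the blow up case it remains to undo the time reversal, which replaces $t_n$ with $T^+-t_n$ and changes the sign of the second components of $\vec\phi$ and $\vec b_n$. \qed

\end{document}
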